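\documentclass[a4paper,twoside]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cvl}{\xrightarrow[n\to\infty]{\mathcal L}}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The central limit theorem for the Cram\'er von Mises index:\\ a proof by conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gamboa, Klein and Lagnoux (see \cite{GKL18}) that the Pick and Freeze estimator of the Cram\'er von Mises index is strongly consistent and asymptotically Gaussian. Conditionally on the Pick and Freeze sample, the error made in linearizing the estimator is itself an average of independent variables. Its conditional mean and variance are immediate, and they reduce the theorem to the classical limit theorems for bounded real variables. The output may have any dimension and need not be continuous, and the limiting variance is explicit.
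\end{abstract}

\section{Introduction}

Global sensitivity analysis asks how much of the randomness in the result of a computer code is due to each of its inputs. The code is modelled by
\[
Z=f(X_1,\ldots,X_d)\in\R^k,
\]
where $f$ is measurable and the inputs $X_1,\ldots,X_d$ are independent. Sobol indices \cite{sobol} answer the question in terms of the variance of $Z$. To account for the whole law of $Z$, Gamboa, Klein and Lagnoux \cite{GKL18} use a Cram\'er von Mises distance between this law and its conditional version given an input. For real variables, the resulting index is also the dependence measure of Dette \emph{et al.}\ \cite{DSS13}. The estimator of \cite{GKL18} requires $3n$ runs of the code: $n$ Pick and Freeze pairs, and an independent $n$-sample that serves for integration. The main theorem of that paper is the asymptotic normality of this estimator (Theorem~3.5 there for the numerator, Theorem~3.8 for the index). It comes with strong consistency (Corollaries~3.4 and~3.7).

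Two methods of proof are available. The original one combines Donsker's theorem, the Hadamard differentiability of Stieltjes integrals and the functional delta method. It is written out for the numerator and a real output, and consistency is obtained from a separate lemma on multiple sums. Fort \emph{et al.}\ \cite{FKL21} observe that it extends to other Donsker classes of test functions. The second method, the simplest that we know of, is due to Gamboa, Klein, Lagnoux and Moreno \cite{GKLM21}. They build a related estimator from four U-statistics, then apply Hoeffding's multivariate central limit theorem \cite[Theorem~7.1]{hoeffding} and the delta method. This approach also applies to the estimator of \cite{GKL18}, once it is expanded into double and triple sums, the kernels are symmetrized and the diagonal terms are removed. The approximation by a sum of independent variables then takes place inside Hoeffding's theorem, and almost sure convergence needs a further argument. The rank estimator of Chatterjee \cite{chatterjee} uses another design; see \cite{CGP26} for its fluctuations.

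Our proof needs neither empirical processes nor U-statistics, and no delta method. We subtract the linear part of the estimator and condition on the Pick and Freeze pairs. What remains is an ordinary average over the third sample, and its second moment is its squared mean plus its variance. This gives a single inequality, from which the four statements of \cite{GKL18} listed above all follow. The only limit theorems that we quote are the strong law and the central limit theorem for bounded i.i.d.\ real variables, and Slutsky's lemma.

The ingredients are not new. Conditioning on one sample to avoid a Donsker assumption is the sample splitting argument of semiparametric statistics (see, e.g., \cite{schick,KBG20}). Our observation is that the design of \cite{GKL18} is already split, and that here this argument handles the whole remainder at once. Studying a ratio through a linear combination of its two terms is a textbook device, and so is Cantelli's use of fourth moments for almost sure convergence. The linear part is known as well. It appears in \cite{GKL18} for the numerator, and in general it is a combination of the influence functions computed by Klein \emph{et al.}\ \cite[Section~4.3]{KLNR24}.

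Section~\ref{sec:index} recalls the index and its estimator and states the results. In Section~\ref{sec:ex}, we evaluate the limiting variance in two examples. After a brief conclusion, the proofs are given in Section~\ref{sec:proofs}.

\section{The Cram\'er von Mises index and its estimator}\label{sec:index}

Fix $v\subset\{1,\ldots,d\}$ and write $X_v=(X_i)_{i\in v}$. For $t\in\R^k$, let
\[
F(t)=\P(Z\leq t)\quad\text{and}\quad F^v(t)=\P(Z\leq t\mid X_v),
\]
where vectors are compared coordinate by coordinate and $F^v$ is obtained by integrating out the other inputs. Throughout, $\int\cdot\,dF$ is the integral over $\R^k$ against the law of $Z$. The index is $S=N/D$, where
\[
N=\int\E\bigl[(F^v(t)-F(t))^2\bigr]\,dF(t)\quad\text{and}\quad D=\int (F-F^2)\,dF .
\]
It is defined whenever $D>0$. In \cite{GKL18}, these quantities are denoted by $S^v_{2,CVM}$, $N^v_{2,CVM}$ and $D^v_{2,CVM}$.

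\subsection{Estimation procedure}

Let $Z^v$ be the output obtained by keeping $X_v$ and drawing the other inputs again, independently. Given $X_v$, the vectors $Z$ and $Z^v$ are independent with distribution function $F^v$. Hence
\[
G(t):=\P(Z\leq t,\ Z^v\leq t)=\E\bigl[F^v(t)^2\bigr]
\quad\text{and}\quad N=\int (G-F^2)\,dF .
\]
Since $G\leq F$, we have $0\leq N\leq D$, so that $S\in[0,1]$.

Let $(Z_j,Z_j^v)_{j\geq1}$ be i.i.d.\ copies of $(Z,Z^v)$. Let $(W_j)_{j\geq1}$ be i.i.d.\ copies of $Z$, independent of these pairs. Put
\[
A_j(t)=\ind_{\{Z_j\leq t\}}\ind_{\{Z_j^v\leq t\}},\qquad
B_j(t)=\tfrac12\bigl(\ind_{\{Z_j\leq t\}}+\ind_{\{Z_j^v\leq t\}}\bigr).
\]
These variables lie in $[0,1]$ and have expectations $G(t)$ and $F(t)$. With $G_n=\frac1n\sum_{j=1}^nA_j$ and $F_n=\frac1n\sum_{j=1}^nB_j$, the estimators of \cite{GKL18} are
\[
\widehat N_n=\frac1n\sum_{l=1}^n(G_n-F_n^2)(W_l),\qquad
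\widehat D_n=\frac1n\sum_{l=1}^n(F_n-F_n^2)(W_l),\qquad
\widehat S_n=\frac{\widehat N_n}{\widehat D_n}.
\]
We set $\widehat S_n=0$ if $\widehat D_n=0$.

\subsection{Asymptotic properties}

The numerator and the index will be treated together, through the combinations $\widehat N_n-s\widehat D_n$ with $s\in[0,1]$. Define the functions
\[
g_s=G-sF-(1-s)F^2,\qquad c_s=s+2(1-s)F,
\]
and the bounded centered random variables
\begin{equation}\label{eq:UV}
U_j^s=g_s(W_j)-\int g_s\,dF,\qquad
V_j^s=\int\bigl[(A_j-G)-c_s\,(B_j-F)\bigr]\,dF .
\end{equation}
Finally, let $\xi_s^2=\Var(U_1^s)+\Var(V_1^s)$. A Gaussian law with variance zero is a point mass.

\begin{theorem}[Gamboa, Klein and Lagnoux]\label{th:main}
For any dimension $k$ and any law of the output, the following holds.
\begin{enumerate}
\item $\widehat N_n\to N$ almost surely, and
\[
\sqrt n\,\bigl(\widehat N_n-N\bigr)\cvl\mathcal N\bigl(0,\xi_0^2\bigr).
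\]
\item If $D>0$, then $\widehat S_n\to S$ almost surely, and
\[
\sqrt n\,\bigl(\widehat S_n-S\bigr)\cvl\mathcal N\bigl(0,\xi_S^2/D^2\bigr).
\]
\end{enumerate}
\end{theorem}

We shall read the theorem off the next inequality.

\begin{prop}\label{prop:rem}
For all $s\in[0,1]$ and $n\geq1$,
\begin{equation}\label{eq:exp}
\widehat N_n-s\widehat D_n=N-sD+\frac1n\sum_{j=1}^n\bigl(U_j^s+V_j^s\bigr)+R_n,
\qquad\text{where}\quad \E\bigl[R_n^2\bigr]\leq\frac{5}{2n^2}.
\end{equation}
\end{prop}

\subsection{Comments}

\paragraph{Size of the remainder}
The bound in \eqref{eq:exp} depends neither on the code nor on the dimensions $d$ and $k$. Its order in $n$ cannot be improved. Indeed, $\Var(B_1(t))=\frac12(F+G)(t)-F(t)^2$, so formula \eqref{eq:cond} below gives
\[
\E[R_n]=-(1-s)\,\frac{N+D}{2n}.
\]
For $s=0$, this is the exact bias of $\widehat N_n$.

\paragraph{Scope of the argument}
The order on $\R^k$ plays no part in the proofs. They remain valid word for word if $\ind_{\{z\leq t\}}$ is replaced by any jointly measurable indicator $\ind_{\{z\in C_t\}}$, with $z$ and $t$ in arbitrary measurable spaces, and $dF$ by any probability measure from which the $W_j$ are drawn. The sets $C_t$ need not form a Donsker class. On the other hand, the independence of the third sample is essential, and we claim nothing about the $2n$-run estimator of \cite{GKLM21}.

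\section{Two examples}\label{sec:ex}

\subsection{A continuous real output}

Assume that $k=1$ and that $F$ is continuous, so that $D=1/6$. With $a=F(Z_1)$ and $b=F(Z_1^v)$, the substitution $u=F(t)$ gives
\[
\int A_1\,dF=1-\max(a,b),\qquad \int B_1\,dF=1-\frac{a+b}2,\qquad \int 2FB_1\,dF=1-\frac{a^2+b^2}2 .
\]
Therefore
\begin{equation}\label{eq:closed}
\xi_s^2=\Var\bigl(g_s(W_1)\bigr)+\Var\Bigl(s\,\frac{a+b}2+(1-s)\,\frac{a^2+b^2}2-\max(a,b)\Bigr).
\end{equation}
For $s=0$, we recover the variance $\xi^2$ computed in \cite{GKL18}.

\subsection{An output with atoms}

Let $Z=X_v$ be a Bernoulli variable with parameter $1/2$. Then $A_1=B_1$ and $G=F$, so that $V_1^0=\int(1-2F)(B_1-F)\,dF$. This integral vanishes, since the first factor is zero at $t=0$ and the second at $t=1$. As $U_1^0=\pm1/8$, we find $\xi_0^2=1/64$, whereas \eqref{eq:closed} would give $1/32$. Without continuity, one must thus keep the integral form \eqref{eq:UV}. In this example $S=1$ and $U_1^1=V_1^1=0$, so the limit law for the index is degenerate.

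\section{Conclusion}

The third sample in the design of \cite{GKL18} was introduced to approximate an integral. It also makes the asymptotic analysis elementary. One conditional mean and one conditional variance give consistency, asymptotic normality and the limiting variance in every dimension, with a remainder bound valid for each sample size.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:rem}}

We first recall two moments of an average. Let $M_n$ be the average of $n$ i.i.d.\ variables with values in $[0,1]$ and mean $m$. Their central moments satisfy $\mu_4\leq\mu_2\leq1/4$, whence
\begin{equation}\label{eq:mom}
\E\bigl[(M_n-m)^2\bigr]=\frac{\mu_2}{n}\leq\frac1{4n},\qquad
\E\bigl[(M_n-m)^4\bigr]=\frac{n\mu_4+3n(n-1)\mu_2^2}{n^4}\leq\frac1{4n^2}.
\end{equation}
This applies to $G_n(t)$ and to $F_n(t)$ for each fixed $t$.

\begin{proof}
Let $e_n=G_n-sF_n-(1-s)F_n^2-g_s$. Expanding the square around $F$, we get
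\begin{equation}\label{eq:e}
e_n=(G_n-G)-c_s\,(F_n-F)-(1-s)(F_n-F)^2 .
\end{equation}
Since $\widehat N_n-s\widehat D_n=\frac1n\sum_{l=1}^n(g_s+e_n)(W_l)$ and $N-sD=\int g_s\,dF$, the remainder in \eqref{eq:exp} is
\[
R_n=\frac1n\sum_{l=1}^ne_n(W_l)-\int\bigl[(G_n-G)-c_s\,(F_n-F)\bigr]\,dF .
\]
Condition on $\cZ=(Z_j,Z_j^v)_{j\leq n}$. The function $e_n$ and the last integral are then fixed, while the $W_l$ are still i.i.d.\ with distribution function $F$. In view of \eqref{eq:e},
\begin{equation}\label{eq:cond}
\E[R_n\mid\cZ]=-(1-s)\int(F_n-F)^2\,dF
\qquad\text{and}\qquad
\Var(R_n\mid\cZ)\leq\frac1n\int e_n^2\,dF .
\end{equation}
The map $x\mapsto sx+(1-s)x^2$ is $2$-Lipschitz on $[0,1]$, so $|e_n|\leq|G_n-G|+2|F_n-F|$. By \eqref{eq:mom} and the triangle inequality in $L^2$, it follows that $\E[e_n(t)^2]\leq9/(4n)$ for every $t$. Now add the squared mean and the variance in \eqref{eq:cond} and take expectations. The Cauchy--Schwarz inequality, Fubini's theorem and \eqref{eq:mom} give
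\[
\E\bigl[R_n^2\bigr]\leq\int\E\bigl[(F_n-F)^4\bigr]\,dF+\frac1n\int\E\bigl[e_n^2\bigr]\,dF
\leq\frac1{4n^2}+\frac9{4n^2}=\frac5{2n^2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

\begin{proof}
Fix $s\in[0,1]$. By Proposition~\ref{prop:rem}, $\sqrt n\,R_n\to0$ in $L^2$. Moreover, $\sum_nR_n^2$ has a finite expectation, so $R_n\to0$ almost surely. The variables $U_j^s+V_j^s$ are i.i.d., bounded and centered. Their variance is $\xi_s^2$, because $U_j^s$ depends only on $W_j$ and $V_j^s$ only on $(Z_j,Z_j^v)$. Applying the strong law, the central limit theorem and Slutsky's lemma to \eqref{eq:exp}, we obtain
\begin{gather}
\widehat N_n-s\widehat D_n\longrightarrow N-sD\quad\text{almost surely},\label{eq:as}\\
\sqrt n\,\bigl(\widehat N_n-s\widehat D_n-(N-sD)\bigr)\cvl\mathcal N\bigl(0,\xi_s^2\bigr).\label{eq:clt}
\end{gather}
The case $s=0$ is the first assertion.

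Assume now that $D>0$. Taking $s=0$ and $s=1$ in \eqref{eq:as} shows that $\widehat D_n\to D$, and thus $\widehat S_n\to S$, almost surely. On the event $\{\widehat D_n>0\}$, whose probability tends to one,
\[
\sqrt n\,\bigl(\widehat S_n-S\bigr)=\frac{\sqrt n\,\bigl(\widehat N_n-S\widehat D_n\bigr)}{\widehat D_n}.
\]
Since $N-SD=0$, the case $s=S$ of \eqref{eq:clt} and Slutsky's lemma complete the proof.
\end{proof}

\begin{rmk}
The paper \cite{GKL18} also contains a preliminary limit theorem (Theorem~2.1 there), independent of the above, for the moment indices $H^q=\E[(\E[Y\mid X_v]-\E[Y])^q]$ of a real output $Y$, $q\geq2$. It too can be linearized directly. Assume that $\E[Y^{2q}]<\infty$. Let $(Y_j^1,\ldots,Y_j^q)_{j\geq1}$ be i.i.d.\ groups of $q$ outputs that share $X_v$, the other inputs being drawn independently. Let $\overline P_l$ be the average of the products $Y_j^{i_1}\cdots Y_j^{i_l}$ over $j\leq n$ and $i_1<\cdots<i_l$, with $\overline P_0=1$. The estimator is
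\[
\widehat H_n=\sum_{l=0}^q\binom ql\bigl(-\overline P_1\bigr)^{q-l}\,\overline P_l=\frac1n\sum_{j=1}^n\prod_{i=1}^q\bigl(Y_j^i-\overline P_1\bigr).
\]
It is translation invariant, so we may assume that $\E[Y]=0$. Then $\overline P_l\to\E[\overline P_l]=H^l$ almost surely, with $H^1=0$, which gives strong consistency. Since $\overline P_1=O_{\P}(n^{-1/2})$, we also have $\widehat H_n=\overline P_q-qH^{q-1}\overline P_1+o_{\P}(n^{-1/2})$. Hence $\sqrt n\,(\widehat H_n-H^q)$ is asymptotically centered Gaussian with variance
\[
\Var\Bigl(\prod_{i=1}^q\bigl(Y_1^i-\E[Y]\bigr)-H^{q-1}\sum_{i=1}^qY_1^i\Bigr).
\]
This corrects the variance displayed in the arXiv version of \cite{GKL18}. For $q=2$ and a standard Gaussian $Y=X_v$, that expression vanishes, although $\widehat H_n$ is then the empirical variance, whose limiting variance is $2$.
\end{rmk}

\end{document}
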